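\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\p}{\partial}
\newcommand{\pb}{\overline\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Sharp estimates in smooth corona theorems]
{Sharp estimates in the corona theorem\\ for functions with bounded derivatives}
\author{Claude}
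\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\p^{-n}H^\infty$ be the algebra of analytic functions in the disc with $n$
bounded derivatives. Sasane and Treil proved that the corona problem in this
algebra can be solved with a bound depending only on $n$ and on the lower bound
$\delta$ of the data. We find the growth of the best such bound for every
$n\ge1$. For $n=1$ it is comparable to $\delta^{-2}\log(1/\delta)$. For $n\ge2$
it equals $(\beta_n^n+o(1))\delta^{-n-1}$, where $\beta_n$ is the value of a
linear extremal problem for one scalar function. The upper bounds hold for data
with values in any Banach space, and the lower bounds need only two functions.
\end{abstract}

\maketitle
\tableofcontents

\section*{Notation}

\begin{list}{}{\setlength{\labelwidth}{60pt}\setlength{\leftmargin}{68pt}\setlength{\itemsep}{3pt}}
\item[$\D$, $\T$, $\C_+$] the open unit disc, its boundary, the upper half-plane;
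\item[$B(z,t)$] the open disc with center $z$ and radius $t$;
\item[$dA$] area measure;
\item[$X$, $X^*$] a complex Banach space and its dual; $\ell\cdot x$ is the value
of $\ell\in X^*$ at $x\in X$. We say that $\ell$ \emph{norms} $x$ if $\ell$ has
norm $1$ and $\ell\cdot x$ is the norm of $x$;
\item[$|\cdot|$] the norm of a vector, functional or operator, or the length of an interval;
\item[$D$] the angular derivative, $Dw(se^{it})=-i\frac{d}{dt}w(se^{it})$;
\item[$K$] $\log(1/\delta)$, where always $0<\delta\le1/2$;
\item[$C$, $c$] positive constants that may change from line to line;
$a\asymp b$ means $ca\le b\le Ca$.
\end{list}

\section{Introduction}

How large must a solution of the corona problem be, if the data and the solution
are both required to be smooth up to the boundary? We answer this question for
functions with a given number of bounded derivatives.

The question belongs to N.~Nikolski's theory of visible spectra \cite{Nik99}. For
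the algebras below the maximal ideal space is the closed disc, so a finite Bezout
equation is solvable for soft reasons. What is at issue is the size of the solution.

\begin{df}
Let $n\ge1$. The space $\p^{-n}H^\infty(X)$ consists of the analytic functions
$f:\D\to X$ with
\[
\|f\|:=\sum_{k=0}^n\frac1{k!}\|f^{(k)}\|_\infty<\infty .
\]
For $X=\C$ we write $\p^{-n}H^\infty$. The \emph{best estimate} in the corona theorem is
\[
\cC_n(X,\delta):=\sup_f\ \inf\bigl\{\|g\|:\ g\in\p^{-n}H^\infty(X^*),\ g\cdot f\equiv1\bigr\},
\]
where $f$ runs over the functions in $\p^{-n}H^\infty(X)$ such that
\begin{equation}\label{data}
\|f\|\le1,\qquad |f(z)|\ge\delta\quad\text{for all }z\in\D .
\end{equation}
\end{df}

For $X=\ell^2$ the equation is $\sum_k g_kf_k\equiv1$. The main theorem of
A.~Sasane and S.~Treil \cite[Theorem 2.1]{ST} says that
$\cC_n(\ell^2,\delta)<\infty$; the dependence on $\delta$ is not specified there.
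We prove that for every Banach space $X$ with $\dim X\ge2$
\begin{equation}\label{main1}
c\,\delta^{-2}\log\frac1\delta\le \cC_1(X,\delta)\le C\,\delta^{-2}\log\frac1\delta,
\qquad 0<\delta\le\frac12,
\end{equation}
with absolute constants, and that for $n\ge2$
\begin{equation}\label{main2}
\lim_{\delta\to0}\delta^{n+1}\,\cC_n(X,\delta)=\beta_n^{\,n},
\end{equation}
uniformly in $X$. Here
\begin{equation}\label{beta}
\beta_n:=\sup\bigl\{|h'(1)|:\ h\in\p^{-n}H^\infty,\ h(1)=0,\ \|h\|\le1\bigr\}.
\end{equation}
Clearly $\beta_n\le1$, and $h=(z^2-1)/5$ gives $\beta_n\ge2/5$.

For a single function the best bound on $\|1/f\|$ has order $\delta^{-n-1}$. So
for $n\ge2$ any number of generators costs the same, in order, as one generator.
For $n=1$ two generators already cost a logarithm more.

Let us describe the earlier work. The case $n=0$, which we do not treat, is
Carleson's theorem \cite{Car}. For it Uchiyama proved the upper bound
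$C\delta^{-2}\log(1/\delta)$, see \cite[Appendix 3]{Nik}, and Treil \cite{Tr}
proved the lower bound $c\,\delta^{-2}\log\log(1/\delta)$. Estimates in various
algebras of smooth functions were found by Tolokonnikov \cite{Tol} and by
El-Fallah and Zarrabi \cite{EZ}. Apart from \cite{ST}, the closest work is
Nikolski's paper \cite{Nik17}. It derives from the Uchiyama--Wolff proof a general
scheme that bounds solutions in terms of $\delta$ and of the cost of inversion,
and applies it to Lipschitz, Beurling--Sobolev and other algebras. We know of no
earlier determination of the order of $\cC_n(\ell^2,\delta)$ for any $n\ge1$.

Several of our tools are borrowed. Correcting a smooth solution by an alternating
matrix is H\"ormander's method \cite{Hor}. The use of angular derivatives is taken
from \cite{ST}. The Riesz measure of $\log|f|$ is the source of the logarithm in
Uchiyama's estimate, as it is in ours. The kernel in Section \ref{s:jones} is a
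modification of the kernel of P.~Jones \cite{Jon}. Finally, it is a standard device
in lower bounds to test a solution on the zeros of one generator.

\medskip
\noindent{\bf Plan of the paper.}
In Section \ref{s:up} we prove the upper bound in \eqref{main1}, by gluing local
solutions on discs adapted to the Riesz measure of $\log|f|$.

Section \ref{s:low} contains the lower bound. We construct two functions whose
zeros come in pairs on about $\log(1/\delta)$ scales. A suitable distribution of
each pair between the two functions makes all the scales contribute to one sum of
residues. A small, rapidly oscillating perturbation then forces the derivative of
every solution to be large.

In Section \ref{s:high} we prove \eqref{main2}. There the data are almost affine
on discs of radius about $\sqrt\delta$, and gluing on this scale costs less than
the local solutions themselves. Section \ref{s:other} transfers the results to the
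other algebras of \cite{ST}.

\section{Estimates in the corona theorem for $\p^{-1}H^\infty$}\label{s:up}

\begin{theorem}\label{t:up}
There is an absolute constant $C$ such that
$\cC_1(X,\delta)\le C\delta^{-2}\log(1/\delta)$ for every Banach space $X$ and
all $0<\delta\le1/2$.
\end{theorem}

The first two subsections apply to all $n\ge1$ and are used again in Section \ref{s:high}.

\subsection{Preliminaries for the proof}
In proving upper bounds we may assume that $f$ is analytic in a neighborhood of
$\cD$. Indeed, the functions $f(\tau z)$, $\tau<1$, satisfy \eqref{data}. Suppose
they have solutions $g^\tau$ with $\|g^\tau\|\le M$, and let $g$ be a pointwise
weak$^*$ cluster point of $g^\tau$ as $\tau\to1$. By Montel's theorem, applied to
the scalar functions $g^\tau\cdot x$, the function $g$ is analytic and
$\|g\|\le M$. Since $f(\tau z)\to f(z)$ in norm, $g\cdot f\equiv1$.

Note that \eqref{data} gives $|f(z)-f(\zeta)|\le|z-\zeta|$ on $\cD$.

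For $\Phi\in C^\infty(\cD)$ with values in a finite-dimensional space put
\[
T\Phi(z):=\frac1\pi\int_\D\frac{\Phi(\zeta)}{z-\zeta}\,dA(\zeta).
\]
This function is continuous in the plane, and $\pb T\Phi=\Phi$ in $\D$. A change
of variables gives $T\Phi(e^{it}z)=e^{-it}T[\Phi(e^{it}\,\cdot)](z)$. Hence
$T\Phi$ has continuous angular derivatives of all orders, and
\begin{equation}\label{comm}
D^kT\Phi=T\bigl((D-1)^k\Phi\bigr).
\end{equation}

We need the following standard partition of unity.

\begin{lemma}\label{l:part}
Let $\rho:\cD\to(0,1]$ be $1$-Lipschitz. There are finitely many points
$z_j\in\cD$ and smooth functions $\chi_j\ge0$ on $\cD$, supported in
$B(z_j,\rho(z_j)/2)$, such that $\sum_j\chi_j=1$ and
$\sum_j|\nabla^k\chi_j|\le C_k\rho^{-k}$ for all $k$, with $C_k$ depending only on $k$.
\end{lemma}

\begin{proof}
Take a maximal family of disjoint discs $B(z_j,\rho(z_j)/10)$ with $z_j\in\cD$.
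By maximality and the Lipschitz condition, the discs $B(z_j,\rho(z_j)/4)$ cover
$\cD$. On $B(z_j,\rho(z_j)/2)\cap\cD$ we have $\rho\asymp\rho(z_j)$, so a
comparison of areas shows that these sets have bounded overlap. Take rescaled bump
functions equal to $1$ on $B(z_j,\rho(z_j)/4)$ and divide them by their sum.
\end{proof}

\subsection{Setting up the $\pb$-equation}\label{s:setup}
Suppose that for each $j$ we have chosen $\ell_j\in X^*$, $|\ell_j|=1$, such that
$p_j:=\ell_j\cdot f$ has no zeros on the support of $\chi_j$. Then
$g_j:=\ell_j/p_j$ is a local analytic solution. For $a,b\in X^*$ let
$a\wedge b:X\to X^*$ be the operator $x\mapsto(a\cdot x)b-(b\cdot x)a$. Put
\begin{equation}\label{Phi}
\f:=\sum_j\chi_jg_j,\qquad \Phi:=\f\wedge\pb\f=\f\wedge\sum_j(\pb\chi_j)g_j .
\end{equation}
Since $\f\cdot f=1$ and $(\pb\f)\cdot f=0$, we have $\Phi f=\pb\f$.

The values of $\Phi$ lie in the finite-dimensional span of the operators
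$\ell_i\wedge\ell_j$. Let $H$ be any function with values in this span that is
analytic near $\cD$, and define
\begin{equation}\label{g}
\Psi:=T\Phi+H,\qquad g:=\f-\Psi f .
\end{equation}
Then $\pb g=0$ in $\D$. Also $g\cdot f\equiv1$, because $((a\wedge b)x)\cdot x=0$.
The function $g$ is continuous on $\cD$, and its restriction to $\T$ is $C^\infty$
by \eqref{comm}. So all its derivatives extend continuously to $\cD$, and
\begin{equation}\label{ang}
z^kg^{(k)}=D(D-1)\cdots(D-k+1)g\qquad\text{on }\T .
\end{equation}
By the maximum principle it remains to estimate the angular derivatives of $g$ on $\T$.

\subsection{Choice of the local solutions}
For the rest of this section $n=1$ and all constants are absolute. Write
$d(z):=1-|z|$.

The function $u:=\log|f|=\sup_{|\ell|=1}\log|\ell\cdot f|$ is continuous and
subharmonic near $\cD$, and $-K\le u\le0$ on $\cD$. Let $\mu:=\Delta u/2\pi$. By
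the Riesz decomposition,
\[
\frac12\int_\D\frac{(1-|a|^2)(1-|\zeta|^2)}{|1-\bar\zeta a|^2}\,d\mu(\zeta)
\le\int_\D\log\Bigl|\frac{1-\bar\zeta a}{a-\zeta}\Bigr|\,d\mu(\zeta)\le K,
\qquad a\in\D .
\]
Taking $a=(1-t)\xi$ if $t\le1$, and $a=0$ otherwise, we get
\begin{equation}\label{mu}
\int_{B(\xi,t)\cap\D}d(\zeta)\,d\mu(\zeta)\le CKt,\qquad \xi\in\T,\ t>0 .
\end{equation}

Call a disc $B$ \emph{good} if there is $\ell\in X^*$, $|\ell|=1$, such that
$|\ell\cdot f|\ge|f|/2$ on $B\cap\cD$. For $z\in\cD$ put
\[
\rho(z):=\sup\{t\le1:\ B(z,t)\text{ is good}\}.
\]
A subdisc of a good disc is good, so $\rho$ is $1$-Lipschitz. A functional norming
$f(z)$ shows that $B(z,|f(z)|/3)$ is good. Thus $\rho\ge|f|/3$.

\begin{lemma}\label{l:good}
If $\overline{B(z,R)}\subset\D$ and $\mu(B(z,R))\le1/10$, then $B(z,R/2)$ is good.
\end{lemma}

\begin{proof}
Let $W$ be analytic in $B(z,R)$, with $\re W$ equal to the Poisson integral of
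$u$. Then $\re W-u\ge0$ is the Green potential of $\mu$ in this disc. The mean of
the Green function over the circle $|\zeta-z|=R/2$ is at most $\log2$, wherever
the pole is. So $\re W(z')-u(z')\le(\log 2)/10$ at some point $z'$ of this circle.

Let $\ell$ norm $f(z')$ and put $q:=(\ell\cdot f)e^{-W}$. Then $|q|\le1$ and
$|q(z')|\ge2^{-1/10}>0.93$. The pseudohyperbolic distance in $B(z,R)$ from $z'$
to any point of $B(z,R/2)$ is at most $0.8$. By the Schwarz--Pick lemma,
\[
|q|\ge\frac{0.93-0.8}{1-0.93\cdot0.8}>\frac12\qquad\text{on }B(z,R/2).
\]
Hence $|\ell\cdot f|\ge e^{\re W}/2\ge|f|/2$ there.
\end{proof}

\begin{lemma}\label{l:carl}
The measure $d\sigma:=(K\rho)^{-1}dA$ on $\D$ satisfies $\sigma(B(\xi,t))\le Ct$
for all $\xi\in\T$, $t>0$.
\end{lemma}

\begin{proof}
Where $\rho\ge d/8$ we have $\rho\ge c(d+\delta)$, and the integral of
$(d+\delta)^{-1}$ over $B(\xi,t)\cap\D$ is at most $CKt$.

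Now let $z\in B(\xi,t)$ and $\rho(z)<d(z)/8$. The disc $B(z,2\rho(z))$ is not good,
so $\mu(B(z,4\rho(z)))>1/10$ by Lemma \ref{l:good}. Every point $\zeta$ of
$B(z,4\rho(z))$ satisfies
\[
|z-\zeta|<d(z)/2<d(\zeta),\qquad \zeta\in B(\xi,2t),\qquad \rho(z)^{-1}<4/|z-\zeta|.
\]
By Fubini's theorem, the integral of $\rho^{-1}$ over the set of such $z$ is at most
\[
10\int_{B(\xi,2t)\cap\D}\int_{|z-\zeta|<d(\zeta)}\frac{4\,dA(z)}{|z-\zeta|}\,d\mu(\zeta)
=80\pi\int_{B(\xi,2t)\cap\D}d(\zeta)\,d\mu(\zeta).
\]
Now use \eqref{mu}.
\end{proof}

Apply Lemma \ref{l:part} to $\rho$, and choose $\ell_j$ so that $|p_j|\ge|f|/2$ on
the support of $\chi_j$. There $|g_j|\le2/|f|$ and $|g_j'|\le4/|f|^2$. Since
$\rho\ge|f|/3$, the functions \eqref{Phi} satisfy
\begin{equation}\label{est1}
|\f|+|D\f|\le\frac C{\delta^2},\qquad
|\Phi|\le\frac{C}{\rho|f|^2}\le\frac C{|f|^3},\qquad
|D\Phi|\le\frac C{|f|^4}.
\end{equation}

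\subsection{Estimates of the solution of the $\pb$-equation}\label{s:jones}
We shall choose $H$ in \eqref{g} so that
\begin{equation}\label{goal}
|\Psi|+|f|\,|D\Psi|\le CK\delta^{-2}\qquad\text{on }\T .
\end{equation}
Since $|Dg|\le|D\f|+|\Psi|+|f|\,|D\Psi|$, this will prove Theorem \ref{t:up}. We
use Jones's kernel, with its poles moved away from the circle by a distance of at
least $|f|$.

Put $\eta:=d+|f|$. This function is $2$-Lipschitz, and $\delta\le\eta\le2$. For
$\zeta\ne0$ let $\zeta^*:=(1+\eta(\zeta))\zeta/|\zeta|$. For $z\in\cD$ we have
$|z-\zeta^*|\ge\eta(\zeta)$ and $|\zeta-\zeta^*|\le2\eta(\zeta)$. It follows that
$|z-\zeta|\le3|z-\zeta^*|$ and
\begin{equation}\label{star}
\eta(z)\le7|z-\zeta^*|,\qquad |z-\zeta^*|\asymp|z-\zeta|+\eta(z).
\end{equation}
By Lemma \ref{l:carl}, $\sigma(B(z,t))\le Ct$ for $t\ge\eta(z)$. Summing over
dyadic annuli, we get
\begin{equation}\label{sq}
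\int_\D\frac{d\sigma(w)}{|z-w^*|^2}\le\frac C{\eta(z)},\qquad z\in\cD .
\end{equation}
Define
\[
V_\zeta(z):=\int_{\{w:\ \eta(w)\le\eta(\zeta)\}}\frac{w^*+z}{w^*-z}\,d\sigma(w),\qquad
E(z,\zeta):=\frac{\zeta-\zeta^*}{z-\zeta^*}\,e^{V_\zeta(\zeta)-V_\zeta(z)} .
\]
The function $E(\cdot,\zeta)$ is analytic for $|z|<1+\delta$, and
$E(\zeta,\zeta)=1$. So we can take
\[
H(z):=\frac1\pi\int_\D\frac{E(z,\zeta)-1}{z-\zeta}\,\Phi(\zeta)\,dA(\zeta),
\quad\text{that is,}\quad
\Psi(z)=\frac1\pi\int_\D\frac{E(z,\zeta)}{z-\zeta}\,\Phi(\zeta)\,dA(\zeta).
\]

The real part of the integrand in $V_\zeta(z)$ is $(|w^*|^2-|z|^2)/|w^*-z|^2$. For
$z=\zeta$ the numerator is at most $8\eta(\zeta)$, so $\re V_\zeta(\zeta)\le C$ by
\eqref{sq}. For $z\in\T$ the numerator is at least $\eta(w)$.

Fix $z_0\in\T$, and put
\[
d\nu(w):=\frac{\eta(w)\,d\sigma(w)}{|z_0-w^*|^2},\qquad
s(\zeta):=\nu\{w:\eta(w)\le\eta(\zeta)\}.
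\]
Then $\re V_\zeta(z_0)\ge s(\zeta)$. Since $\nu\{s\le x\}\le x$ for all $x\ge0$, we obtain
\begin{equation}\label{jones}
\int_\D\frac{|E(z_0,\zeta)|}{|z_0-\zeta^*|}\,d\sigma(\zeta)
\le C\int_\D e^{-s}\,d\nu=C\int_0^\infty e^{-x}\nu\{s\le x\}\,dx\le C .
\end{equation}

Let $t:=|f(z_0)|/30=\eta(z_0)/30$. If $|z-z_0|\le2t$, then
$|z-w^*|\ge|z_0-w^*|/2$ for all $w$, by \eqref{star}. Hence $E(\cdot,\zeta)$ is
analytic near $\overline{B(z_0,2t)}$, and \eqref{star}, \eqref{sq} give
\begin{equation}\label{logder}
|\p_zE(z,\zeta)|\le Ct^{-1}|E(z,\zeta)|,\qquad |z-z_0|\le2t .
\end{equation}
Take a bump function $\theta$ supported in $B(z_0,t)$, with $0\le\theta\le1$,
$\theta=1$ on $B(z_0,t/2)$ and $|\nabla\theta|\le C/t$. Write $\Psi=\Psi_1+\Psi_2$,
where the two terms correspond to $\theta\Phi$ and $(1-\theta)\Phi$.

\subsubsection{Estimates of $\Psi_1$}
On $B(z_0,t)\cap\cD$ we have $|f|\asymp t$. So $|\theta\Phi|\le Ct^{-3}$ and
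$|D(\theta\Phi)|\le Ct^{-4}$ by \eqref{est1}, and \eqref{comm} gives
\[
|T(\theta\Phi)(z_0)|+t\,|DT(\theta\Phi)(z_0)|\le Ct^{-2}.
\]
Let $\zeta\in B(z_0,t)\cap\D$. From $E(\zeta,\zeta)=1$ and \eqref{logder} we get
$|E(\cdot,\zeta)|\le C$ on $\overline{B(z_0,2t)}$. By the maximum principle the
analytic function $(E(z,\zeta)-1)/(z-\zeta)$ is at most $C/t$ on this disc, so its
derivative at $z_0$ is at most $C/t^2$. Integrating against $\theta\Phi$, we conclude that
\[
|\Psi_1(z_0)|+t\,|D\Psi_1(z_0)|\le Ct^{-2}\le C\delta^{-2}.
\]

\subsubsection{Estimates of $\Psi_2$}
Here $|z_0-\zeta|\ge t/2$, so $|z_0-\zeta|\ge c|z_0-\zeta^*|$ by \eqref{star}. Also
$|\Phi|\,dA\le CK\delta^{-2}d\sigma$ by \eqref{est1}. Differentiating under the
integral sign and using \eqref{logder} and \eqref{jones}, we get
\[
|\Psi_2(z_0)|+t\,|D\Psi_2(z_0)|
\le CK\delta^{-2}\int_\D\frac{|E(z_0,\zeta)|}{|z_0-\zeta^*|}\,d\sigma(\zeta)\le CK\delta^{-2}.
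\]
This proves \eqref{goal} and the theorem. \hfill\qed

\section{Sharpness of the estimate for $\p^{-1}H^\infty$}\label{s:low}

\begin{theorem}\label{t:low}
There is an absolute constant $c>0$ such that
$\cC_1(X,\delta)\ge c\,\delta^{-2}\log(1/\delta)$ whenever $\dim X\ge2$ and
$0<\delta\le1/2$.
\end{theorem}

\subsection{Reduction to a sum of residues}\label{s:red}
By Auerbach's lemma there are $e_1,e_2\in X$ with
\[
\max(|x_1|,|x_2|)\le|x_1e_1+x_2e_2|\le|x_1|+|x_2|,\qquad x_1,x_2\in\C .
\]
Thus, for any $n$, the function $f=f_1e_1+f_2e_2$ satisfies \eqref{data} provided
\begin{equation}\label{pair}
\|f_1\|+\|f_2\|\le1,\qquad \max(|f_1|,|f_2|)\ge\delta\quad\text{in }\D .
\end{equation}
If $g\cdot f\equiv1$, the functions $g_i:=g\cdot e_i$ satisfy
$g_1f_1+g_2f_2\equiv1$ and $\|g_i\|\le\|g\|$. So it suffices to work with scalar
pairs. They come from the following proposition, in which the constants are absolute.

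\begin{proposition}\label{p:pair}
Let $N$ be a sufficiently large power of $2$. There are functions $h_1,h_2$,
analytic near $\cD$, such that
\begin{enumerate}
\item $\max(|h_1|,|h_2|)\ge2$ and $|h_i|,|h_i'|\le e^{30N}$ on $\cD$;
\item $|h_1|\asymp|h_2|\ge c$ on $\T$;
\item the zeros of $h_1$ in $\D$ are simple, and
$\displaystyle\Bigl|\sum_{a\in\D,\ h_1(a)=0}\frac1{h_1'(a)h_2(a)}\Bigr|\ge cN$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:low}]
Constant data give $\cC_1(X,\delta)\ge1/\delta$, so we may assume that $\delta$ is
small. Let $N$ be the largest power of $2$ with $e^{30N}\le\delta^{-1/2}$. Then
$N\ge K/120$. Put
\[
f_1:=\delta h_1,\qquad f_2:=\delta h_2+\frac{z^M}{2M},
\]
where the integer $M$ is large, depending on $\delta$. Then \eqref{pair} holds, because
$\|f_1\|+\|f_2\|\le4\delta^{1/2}+\frac1{2M}+\frac12$. On $\T$ we have
\[
|f_1|\ge c\delta,\qquad |f_2|\le C|f_1|,\qquad |f_1'|\le\delta^{1/2},\qquad
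|f_2'|\ge\tfrac12-\delta^{1/2}.
\]

Let $g_1f_1+g_2f_2\equiv1$ and $\|g_1\|,\|g_2\|\le L$. Differentiating the equation
and eliminating $g_1$, we find that almost everywhere on $\T$
\[
g_2\Bigl(f_2'-\frac{f_2}{f_1}f_1'\Bigr)=-g_1'f_1-g_2'f_2-\frac{f_1'}{f_1}.
\]
The bracket has modulus at least $1/4$ for small $\delta$. Therefore
$|g_2/f_1|\le C(L+\delta^{-3/2})$ on $\T$.

On the other hand, $g_2=1/f_2$ at the zeros of $f_1$, so
\[
\frac1{2\pi i}\int_\T\frac{g_2}{f_1}\,dz=\sum_{a\in\D,\ f_1(a)=0}\frac1{f_1'(a)f_2(a)} .
\]
As $M\to\infty$, the right side tends to $\delta^{-2}$ times the sum in (3). Hence
$cN\delta^{-2}\le C(L+\delta^{-3/2})$ for large $M$, and so $L\ge cK\delta^{-2}$.
\end{proof}

The rest of the section proves Proposition \ref{p:pair}. We work in $\C_+$ and
write $z=x+iy$.

\subsection{A family of intervals}
Let $\mathcal D$ be the set of half-open dyadic intervals $I\subset[0,1)$ with
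$|I|\ge2^{1-N}$. It has $N$ generations. Let $c_I$ be the center of $I$, and put
\[
a_I:=c_I+i|I|,\qquad E_I:=\Bigl[c_I,\ c_I+\frac{|I|}{4N}\Bigr),\qquad
U_I(z):=\frac{2|I|}{|E_I|}\int_{E_I}\frac{y\,dt}{|z-t|^2}.
\]
Each $E_I$ is a dyadic interval in the right half of $I$. Let $\cG$ be the set of
those $I\in\mathcal D$ that are not contained in any $E_J$, $J\in\mathcal D$.

\begin{lemma}\label{l:int}
The intervals $E_I$, $I\in\cG$, are pairwise disjoint. For large $N$ there is a
family $\mathcal F\subset\cG$ such that $\sum_{J\in\mathcal F}|J|\ge N/2$ and
\begin{equation}\label{free}
\sum_{I\in\mathcal D:\ |a_J-c_I|<|I|}U_I(a_J)\le C,\qquad J\in\mathcal F .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $I,J\in\cG$ are distinct and $E_I$ meets $E_J$. We may assume
$I\subsetneq J$. The dyadic intervals $I$ and $E_J$ meet, and $I\not\subset E_J$,
so $E_J\subsetneq I$. The left endpoint $c_J$ of $E_J$ is a multiple of $|I|$.
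Hence $E_J$ lies in the left half of $I$ and misses $E_I$, a contradiction.

Fix $m_0\ge1$ with $\sum_{m\ge m_0}3\cdot2^{-m/4}\le1/4$, and let $4N\ge2^{m_0}$.
Let $\mathcal F$ consist of those $J\in\mathcal D$ for which
\[
\dist(c_J,E_I)\ge2^{-m/4}|I|\qquad\text{whenever }I\in\mathcal D,\ |I|=2^m|J|,\ m\ge m_0 .
\]
If $J\subset E_I$, then $|I|\ge4N|J|$ and this condition fails. So $\mathcal F\subset\cG$.

For given $I$ and $m$, the intervals $J$ that violate the condition have total
length at most $|I|(\frac1{4N}+3\cdot2^{-m/4})$. Fix the generation of $J$, and sum
over $I$ and over the fewer than $N$ possible values of $m$. The result is at most
$1/2$. Thus $\mathcal F$ has total length at least $1/2$ in every generation.

In \eqref{free} we have $|I|=2^m|J|$ with $m\ge1$, and there are at most two
intervals $I$ for each $m$. Moreover,
\[
U_I(a_J)\le\frac{2|I||J|}{|J|^2+\dist(c_J,E_I)^2}.
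\]
This is at most $2^{m+1}$ for all $m$, and at most $2^{1-m/2}$ for $m\ge m_0$.
\end{proof}

\subsection{Estimates of the products}
Let $0<\e\le1/8$. Until $\e$ is fixed below, no constant depends on it. Put
\[
a_I^\pm:=a_I\pm\e|I|,\qquad b_I^\pm(z):=\frac{z-a_I^\pm}{z-\overline{a_I^\pm}},\qquad
\Delta_I:=B(a_I,|I|/4).
\]
The discs $\Delta_I$ are pairwise disjoint. We compare $U_I$ and $-\log|b_I^\pm|$
with the same function $P_I$, up to an error $\kappa_I$, where
\[
P_I(z):=\frac{2y|I|}{|z-\overline{a_I}|^2},\qquad
\kappa_I(z):=\frac{y|I|^2}{R_I^3},\qquad R_I:=|z-c_I|+|I| .
\]
The intervals of length $l$ contribute at most $Cyl/(y+l)^2$ to $\sum_I\kappa_I$.
Summing over dyadic $l$ gives
\begin{equation}\label{kappa}
\sum_{I\in\mathcal D}\kappa_I(z)\le C,\qquad z\in\C_+ .
\end{equation}

The distances from $z\in\C_+$ to $\overline{a_I}$ and to $\overline{a_I^\pm}$ are
comparable to $R_I$, and they differ by at most $|I|$. So
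\[
1-|b_I^\pm|^2=\frac{4y|I|}{|z-\overline{a_I^\pm}|^2}=2P_I+O(\kappa_I),
\qquad (1-|b_I^\pm|^2)^2\le C\kappa_I .
\]
Outside $\Delta_I$ we have $|b_I^\pm|\ge1/17$, and expanding the logarithm gives
\begin{equation}\label{blas}
\bigl|\log|b_I^\pm|+P_I\bigr|\le C\kappa_I\qquad\text{in }\C_+\setminus\Delta_I .
\end{equation}
In $\Delta_I$ we have $P_I\asymp1$ and $|b_I^\pm|\asymp|z-a_I^\pm|/|I|$.

If $|z-c_I|\ge|I|$, then $|z-t|\asymp R_I$ for $t\in E_I$. Since
$|t-\overline{a_I}|\le2|I|$, we get $|U_I-P_I|\le C\kappa_I$ for such $z$. If
$|z-c_I|<|I|$, then $P_I\le C\kappa_I$, while $U_I\ge0$. By \eqref{kappa} and
\eqref{free}, the function $v:=\sum_{I\in\cG}(U_I-P_I)$ therefore satisfies
\begin{equation}\label{v}
v\ge-C\quad\text{in }\C_+,\qquad v(a_J)\le C\quad\text{for }J\in\mathcal F .
\end{equation}

Now put
\[
w(z):=8Ni\sum_{I\in\cG}\int_{E_I}\frac{dt}{z-t}.
\]
Then $\re w=\sum_{I\in\cG}U_I$. Since the $E_I$ are disjoint, $\re w\le8\pi N$. For
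any signs $s_I\in\{+,-\}$ define
\[
F_1:=e^w\prod_{I\in\cG}b_I^{s_I},\qquad F_2:=e^w\prod_{I\in\cG}b_I^{-s_I}.
\]
Then $|F_i|\le e^{8\pi N}$. By \eqref{kappa} and \eqref{blas},
\begin{gather}
|F_1|\asymp|F_2|\asymp e^v\qquad\text{outside }\bigcup_{J\in\cG}\Delta_J,\label{out}\\
|F_1|\asymp e^v\,\frac{|z-a_J^{s_J}|}{|J|},\qquad
|F_2|\asymp e^v\,\frac{|z-a_J^{-s_J}|}{|J|}\qquad\text{in }\Delta_J,\ J\in\cG .\label{in}
\end{gather}
In particular, $\max(|F_1|,|F_2|)\ge c\e$ in $\C_+$, whatever the signs are.

\subsection{Choice of the signs}
The product $F_1F_2$ does not depend on the signs. For $J\in\cG$ write
\[
\frac1{(z+i)^2F_1F_2}=\frac{|J|^2Q_J(z)}{(z-a_J^+)(z-a_J^-)},\qquad z\in\Delta_J .
\]
The function $Q_J$ is analytic in $\Delta_J$, and $|Q_J|\asymp e^{-2v}$ by
\eqref{in}. By \eqref{v}, $|Q_J|\le C$ in $\Delta_J$, and $|Q_J(a_J)|\ge c$ if
$J\in\mathcal F$. Cauchy's estimate gives $|Q_J(a_J^\pm)-Q_J(a_J)|\le C\e$. We now
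fix $\e$, an absolute constant, so small that
\[
|Q_J(a_J^+)+Q_J(a_J^-)|\ge c,\qquad J\in\mathcal F .
\]
The residues of $(z+i)^{-2}(F_1F_2)^{-1}$ at $a_J^\pm$ are
$r_J^\pm=\pm|J|Q_J(a_J^\pm)/(2\e)$. Hence
\[
S:=\sum_{J\in\cG}|r_J^+-r_J^-|\ge c\sum_{J\in\mathcal F}|J|\ge cN/2 .
\]
Either the real parts or the imaginary parts of the differences $r_J^+-r_J^-$ have
absolute values adding up to at least $S/2$. The largest and the smallest value of
that part of $\sum_Jr_J^{s_J}$, over all signs, then differ by at least $S/2$. So
we can choose the signs so that
\begin{equation}\label{res}
\Bigl|\sum_{J\in\cG}r_J^{s_J}\Bigr|\ge S/4 .
\end{equation}

It remains to pass to the disc. Let $\xi=(z-i)/(z+i)$, let $\omega$ be the inverse
map, and put $\tau:=1-2^{-N-3}$. In $\Delta_J$ we have $y>2^{-N}$ and $|z+i|\le3$,
so $1-|\xi|\ge2y/|z+i|^2\ge\frac29\,2^{-N}$. Thus every $\Delta_J$ is mapped into
$\{|\xi|<\tau\}$. Define
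\[
h_i(\xi):=A\,F_i(\omega(\tau\xi)),
\]
with an absolute constant $A$ so large that $\max(|h_1|,|h_2|)\ge2$. By Cauchy's
estimate, $|h_i|$ and $|h_i'|$ are at most $A2^{N+3}e^{8\pi N}$ on $\cD$, which is
less than $e^{30N}$ for large $N$. Property (2) follows from \eqref{out} and
\eqref{v}. Finally, $d\xi=2i(z+i)^{-2}dz$, and the residues of a differential form
are conformally invariant. So the sum in (3) equals
$2i\tau^{-1}A^{-2}\sum_Jr_J^{s_J}$, and (3) follows from \eqref{res}. Proposition
\ref{p:pair} is proved. \hfill\qed

\section{Asymptotics of the best estimate for $\p^{-n}H^\infty$, $n\ge2$}\label{s:high}

\begin{theorem}\label{t:high}
Let $n\ge2$ and let $\beta_n$ be given by \eqref{beta}. Then
$\delta^{n+1}\cC_n(X,\delta)\to\beta_n^n$ as $\delta\to0$, uniformly over all
Banach spaces $X$ with $\dim X\ge2$.
\end{theorem}

Fix $0<\e<1/12$. In this section the constants may depend on $n$ and $\e$.

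\subsection{Choice of the local solutions}
Let $\delta\le\e$, and let $f$ be analytic near $\cD$ and satisfy \eqref{data}. Put
\[
r:=\sqrt{\e\delta},\qquad \lambda:=\frac1r+\frac{|f'|}{|f|},\qquad
m:=\min\Bigl(1,\frac r{|f|}\Bigr).
\]
Then $r\ge\delta$ and
\begin{equation}\label{lam}
1\le 1/r\le\lambda\le2/\delta,\qquad |f|\,m\,\lambda\le2 .
\end{equation}
For $z_0\in\cD$ let $U:=\overline{B(z_0,r)}\cap\cD$, $a:=f(z_0)$ and $b:=f'(z_0)$.
Since $|f''|\le2$,
\begin{equation}\label{taylor}
|f(z)-a-(z-z_0)b|\le r^2=\e\delta,\qquad |f'(z)-b|\le2r,\qquad z\in U .
\end{equation}

\begin{lemma}\label{l:loc}
There is $\ell\in X^*$, $|\ell|=1$, such that $p:=\ell\cdot f$ has no zeros in $U$ and
\begin{align}
|(1/p)^{(k)}|&\le C\delta^{-1}m\lambda^k&&\text{on }U,\quad 0\le k\le n,\label{loc1}\\
\frac1{n!}|(1/p)^{(n)}|&\le\frac{\beta_n^n}{((1-6\e)\delta)^{n+1}}+C\delta^{-n}&&\text{on }U\cap\T .\label{loc2}
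\end{align}
\end{lemma}

\begin{proof}
We distinguish three cases.

\emph{Case 1:} $|a|\ge3r$. Let $\ell$ norm $a$. On $U$ we have $|p|\ge|a|-r$, so
$|p|\ge|f|/2$ and $|p|\ge\delta$.

\emph{Case 2:} $|a|<3r$ and $\dist(a,\C b)\ge2\e\delta$. By the Hahn--Banach theorem
there is $\ell$ of norm $1$ with $\ell\cdot b=0$ and $\ell\cdot a\ge2\e\delta$. By
\eqref{taylor}, $|p|\ge r^2$ and $|p'|\le2r$ on $U$.

\emph{Case 3:} $|a|<3r$ and $\dist(a,\C b)<2\e\delta$. Let $\ell$ norm $b$. By
\eqref{taylor}, every value of $f$ on $U$ is within $3\e\delta$ of a multiple of
$b$. Hence $|p|\ge|f|-6\e\delta\ge(1-6\e)|f|$.

In Cases 2 and 3 we have $|f|\le4r$ on $U$, so $m\ge1/4$. Thus in all cases
\[
|p|\ge r^2,\qquad 1/|p|\le C\delta^{-1}m,\qquad |p'|\le2\lambda|p| .
\]
For $2\le k\le n$ we have $|p^{(k)}|\le k!\le k!\,r^{-2}|p|\le k!\,\lambda^k|p|$.
Now \eqref{loc1} follows from the chain rule.

The chain rule also gives
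\begin{equation}\label{chain}
\frac1{n!}(1/p)^{(n)}=\frac{(-p')^n}{p^{n+1}}+O(|p|^{-n}).
\end{equation}
In Case 2 the first term is at most $Cr^2\delta^{-n-1}\le C\delta^{-n}$. In the
other two cases $|p|\ge(1-6\e)\delta$. For $z\in\T$, definition \eqref{beta},
applied to a rotation of $p-p(z)$, shows that $|p'(z)|\le\beta_n(1+|p(z)|)$. So
$|p'(z)|^n\le\beta_n^n+C|p(z)|$, and \eqref{loc2} follows.
\end{proof}

\begin{lemma}\label{l:lam}
We have $\displaystyle\int_U\lambda^2\,dA\le CK$ and
$\displaystyle\int_U\frac{\lambda(\zeta)}{|z_0-\zeta|}\,dA(\zeta)\le CK$.
\end{lemma}

\begin{proof}
Let $w$ minimize $|f|$ on $U$. By \eqref{taylor},
$|b|\,|\zeta-w|\le2|f(\zeta)|+2\e\delta\le3|f(\zeta)|$ for $\zeta\in U$. Also
$|f'|\le|b|+2r$ and $2r/\delta\le1/r$. Hence
\[
\lambda(\zeta)\le\frac2r+\frac3{|\zeta-w|}\le\frac7{|\zeta-w|}.
\]
Together with $\lambda\le2/\delta$ this gives the first estimate. In the second
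integral the disc $B(z_0,\delta)$ contributes at most $4\pi$. On the rest of $U$,
use the Cauchy--Schwarz inequality and the first estimate.
\end{proof}

\subsection{Estimates of the solution of the $\pb$-equation}
Apply Lemma \ref{l:part} with $\rho\equiv r$, and choose $\ell_j$ by Lemma
\ref{l:loc} with $z_0=z_j$. Define $g$ by \eqref{Phi} and \eqref{g} with $H=0$. For
$0\le k\le n$, estimate \eqref{loc1} gives
\[
|D^k\f|\le C\delta^{-1}m\lambda^k,\qquad |D^k\pb\f|\le C\delta^{-1}r^{-1}\lambda^k .
\]
Put $\Lambda:=\delta^{-2}r^{-1}$. By Leibniz's rule and \eqref{lam},
\begin{equation}\label{est2}
|D^k\Phi|\le C\Lambda\lambda^k,\qquad |f|\,|D^k\Phi|\le C\Lambda\lambda^{k-1},
\qquad 0\le k\le n .
\end{equation}
We claim that
\begin{equation}\label{goal2}
\sum_{k=0}^{n-1}|D^k\Psi|+|f|\,|D^n\Psi|\le C\Lambda\delta^{2-n}K\qquad\text{on }\T .
\end{equation}

Fix $z_0\in\T$. Take a bump function $\theta$ supported in $B(z_0,r)$, equal to $1$
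on $B(z_0,r/2)$, with $|\nabla^k\theta|\le Cr^{-k}$. Put $\Psi_1:=T(\theta\Phi)$
and $\Psi_2:=T((1-\theta)\Phi)$. For the derivatives of order $n$ we use the
inequality $|f(z_0)|\le|f(\zeta)|+|z_0-\zeta|$.

\subsubsection{Estimates of $\Psi_1$}
Since $\lambda\ge1/r$, the bounds \eqref{est2} also hold for $\theta\Phi$. By
\eqref{comm}, the left side of \eqref{goal2} for $\Psi_1$ at $z_0$ is at most
\[
C\Lambda\int_U\Bigl(\frac{\lambda^{n-1}}{|z_0-\zeta|}+\lambda^n\Bigr)dA(\zeta)
\le C\Lambda\delta^{2-n}\int_U\Bigl(\frac{\lambda}{|z_0-\zeta|}+\lambda^2\Bigr)dA(\zeta).
\]
By Lemma \ref{l:lam} this is at most $C\Lambda\delta^{2-n}K$.

\subsubsection{Estimates of $\Psi_2$}
Here we differentiate the kernel. For $|z_0-\zeta|\ge r/2$, estimate \eqref{est2}
with $k=0$ gives
\[
|\Phi(\zeta)|\le C\Lambda,\qquad
|f(z_0)|\,|\Phi(\zeta)|\le C\Lambda(r+|z_0-\zeta|)\le C\Lambda|z_0-\zeta| .
\]
So the left side of \eqref{goal2} for $\Psi_2$ at $z_0$ is at most
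\[
C\Lambda\int_{r/2\le|z_0-\zeta|\le2}\frac{dA(\zeta)}{|z_0-\zeta|^n}
\le C\Lambda r^{2-n}K\le C\Lambda\delta^{2-n}K .
\]
This proves \eqref{goal2}.

\subsection{The upper bound}
We have $\Lambda\delta^{2-n}=\e^{-1/2}\delta^{-n-1/2}$. By \eqref{goal2}, all the
functions $D^k(\Psi f)$, $k\le n$, are $O(\delta^{-n-1/2}K)$ on $\T$. By
\eqref{loc1} and \eqref{lam}, we have $D^k\f=O(\delta^{-n})$ for $k<n$, and
\[
D^n\f=\sum_j\chi_jz^ng_j^{(n)}+O(r^{-1}\delta^{-n}).
\]
The last sum is a convex combination, and \eqref{loc2} applies to each of its terms
on $\T$. In view of \eqref{ang} we obtain
\[
\cC_n(X,\delta)\le\frac{\beta_n^n}{((1-6\e)\delta)^{n+1}}+C\delta^{-n-1/2}\log\frac1\delta .
\]
Letting $\delta\to0$ and then $\e\to0$ gives the upper bound in Theorem \ref{t:high}.

\subsection{The lower bound}
We use the reduction to scalar pairs from Section \ref{s:red}. Take an almost
extremal function $h_0$ in \eqref{beta}, replace it by $h_0(\tau z)-h_0(\tau)$ with
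$\tau$ close to $1$, and multiply by a constant. We get a function $h$, analytic
near $\cD$, with
\[
h(1)=0,\qquad \|h\|\le1-\e,\qquad b:=h'(1)\ge(1-2\e)\beta_n .
\]
Choose $\gamma>0$ with $\|\gamma(z-1)^{n+1}\|=\e/2$, and put
\[
t:=\frac{\delta}{(1-\e)b},\qquad f_1(z):=h(z)-h(1+t),\qquad f_2(z):=\gamma(z-1)^{n+1}.
\]
Let $V$ be a fixed disc centered at $1$ in which $h$ is analytic and
$|h'-b|\le\e b$. For small $\delta$ we have $1+t\in V$, so
\[
|f_1(z)|\ge(1-\e)b\,|z-1-t|\ge(1-\e)bt=\delta,\qquad z\in V\cap\cD .
\]
Also, for small $\delta$, we have $|f_2|\ge\delta$ outside $V$ and
$|h(1+t)|\le\e/2$. Thus \eqref{pair} holds.

Let $g_1,g_2\in\p^{-n}H^\infty$ satisfy $g_1f_1+g_2f_2\equiv1$. In $V\cap\D$ we have
$g_1=1/f_1-g_2f_2/f_1$. The first $n$ derivatives of $g_2$ are bounded, and $f_2$
has a zero of order $n+1$ at $1$. Hence $g_1^{(n)}(z)\to(1/f_1)^{(n)}(1)$ as
$z\to1$. Now $f_1'(1)=b$ and $|f_1(1)|=(1+o(1))\delta/(1-\e)$, so \eqref{chain} gives
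\[
\|g_1\|\ge\frac1{n!}|(1/f_1)^{(n)}(1)|
=(1+o(1))\,b^n(1-\e)^{n+1}\delta^{-n-1},\qquad\delta\to0 .
\]
The right side does not depend on $X$. Letting $\e\to0$ completes the proof of
Theorem \ref{t:high}. \hfill\qed

\section{Estimates in the corona theorem for other algebras}\label{s:other}

For an open set $S\subset\T$, let $\p^{-n}A_S$ be the algebra of those
$f\in\p^{-n}H^\infty$ for which $f,f',\dots,f^{(n)}$ extend continuously to $S$.
For $S=\T$ it is denoted by $\p^{-n}A$. Let $C(\mathcal A,\delta)$ be the best
estimate for $\ell^2$-valued data and solutions of class $\mathcal A$, so that
$C(\p^{-n}H^\infty,\delta)=\cC_n(\ell^2,\delta)$. Sasane and Treil proved
\cite[Sections 3 and 4]{ST} that
\[
C(\p^{-n}H^\infty,\delta)=C(\p^{-n}A,\delta)=C(\p^{-n}A_S,\delta),\qquad 0<\delta<1 .
\]
Theorems \ref{t:up}, \ref{t:low} and \ref{t:high} therefore have the following consequence.

\begin{corollary}
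Let $\mathcal A$ be $\p^{-n}H^\infty$, $\p^{-n}A$ or $\p^{-n}A_S$. If $n=1$, then
$C(\mathcal A,\delta)\asymp\delta^{-2}\log(1/\delta)$ for $0<\delta\le1/2$. If
$n\ge2$, then $C(\mathcal A,\delta)=(\beta_n^n+o(1))\delta^{-n-1}$ as $\delta\to0$.
\end{corollary}

\begin{rem}
In the theory of visible spectra an $m$-tuple is usually measured by
$(\sum_k\|f_k\|^2)^{1/2}$. For fixed $m$ this is equivalent to our norm for
$X=\C^m$. So the orders $\delta^{-2}\log(1/\delta)$ and $\delta^{-n-1}$ are sharp in
that normalization too, for every fixed $m\ge2$, with constants depending on $m$.
\end{rem}

\begin{rem}
For $n=1$ we have found the exact order but not the leading constant. We do not
know whether $\delta^2\cC_1(\ell^2,\delta)/\log(1/\delta)$ has a limit as $\delta\to0$.
\end{rem}

\begin{thebibliography}{10}

\bibitem{Car}
L. Carleson.
Interpolations by bounded analytic functions and the corona problem.
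{\em Ann. of Math. (2)}, 76:547--559, 1962.

\bibitem{EZ}
O. El-Fallah and M. Zarrabi.
Estimations des solutions de l'\'equation de Bezout dans les alg\`ebres de Beurling analytiques.
{\em Math. Scand.}, 96:307--319, 2005.

\bibitem{Hor}
L. H\"ormander.
Generators for some rings of analytic functions.
{\em Bull. Amer. Math. Soc.}, 73:943--949, 1967.

\bibitem{Jon}
P.W. Jones.
$L^\infty$ estimates for the $\bar\partial$ problem in a half-plane.
{\em Acta Math.}, 150:137--152, 1983.

\bibitem{Nik}
N.K. Nikolski.
{\em Treatise on the shift operator}.
Grundlehren der Mathematischen Wissenschaften, vol. 273, Springer-Verlag, 1986.

\bibitem{Nik99}
N.K. Nikolski.
In search of the invisible spectrum.
{\em Ann. Inst. Fourier}, 49:1925--1998, 1999.

\bibitem{Nik17}
N.K. Nikolski.
Bounding smooth solutions of Bezout equations.
{\em Math. Scand.}, 121:121--143, 2017.

\bibitem{ST}
A. Sasane and S. Treil.
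Estimates in corona theorems for some subalgebras of $H^\infty$.
{\em Ark. Mat.}, 45:351--380, 2007.

\bibitem{Tol}
V.A. Tolokonnikov.
Generalized Douglas algebras.
{\em Algebra i Analiz}, 3(2):231--252, 1991.

\bibitem{Tr}
S. Treil.
Estimates in the corona theorem and ideals of $H^\infty$: a problem of T. Wolff.
{\em J. Anal. Math.}, 87:481--495, 2002.

\end{thebibliography}

\end{document}
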